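\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ok}{\overline{\Omega}_k}
\allowdisplaybreaks

\begin{document}

\title[Multiphase multicomponent flow in porous media]{Multiphase multicomponent flow in porous media: Global weak solutions for any number of phases without the total differential condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isothermal flow of $N$ fluid phases, composed of $n$ chemical components, through a rigid porous medium. Each phase moves by Darcy's law and is an ideal mixture with Fick or Maxwell--Stefan diffusion. The phases are in local chemical and capillary equilibrium. They may be compressible or incompressible, miscible or immiscible, and they may appear and disappear.

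The equations degenerate wherever a phase vanishes. For two phases this is handled with a global pressure, which for three phases exists only under a restrictive relation between the coefficients. We prove global existence of weak solutions for all $N$ and $n$ without such a relation. The mobilities may degenerate at any rate, and the capillary law may jump between rock types. The classical water--oil--gas model is a special case. The proof uses the variables dual to the free energy. Its main step is a modification of the conjugate capillary energy whose gradient approximates the saturations uniformly, but which does not depend on the pressure of any nearly absent phase.
\end{abstract}

\maketitle

\section{Mass transport for several fluid phases in a porous medium}

The subject of this paper is the compositional model of flow in porous media, which describes oil and gas reservoirs and the underground storage of gases. We ask whether it has global weak solutions when there are three or more fluid phases. We begin with the equations. Their physical background is explained in \cite{CJ,Coussy,LHHW}.

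\textbf{Model for the bulk.} A rigid medium with porosity $\phi(x)$ and permeability tensor $K(x)$ is filled with $N$ phases, labelled $\alpha$ or $\gamma$. They consist of $n$ components, labelled $j$ or $l$. Phase $\alpha$ can contain the components in a non-empty set $J_\alpha$, and every component lies in at least one of these sets. The phase has a saturation $s_\alpha$, a pressure $p_\alpha$, a molar density $\rho_\alpha$, and mole fractions $y^\alpha_j$ that sum to one and vanish for $j\notin J_\alpha$. The saturations lie in the simplex
\[
\Delta:=\Big\{s\in\R^N : s_\alpha\ge0,\ \sum_\alpha s_\alpha=1\Big\}.
\]
The components obey the balance equations
\begin{gather}
\label{balance}
\phi\,\partial_t m_j+\divv F_j=f_j-f_0\,m_j,\qquad m_j:=\sum_\alpha s_\alpha\rho_\alpha y^\alpha_j,\\
\label{flux}
F_j:=-\sum_\alpha\rho_\alpha\Big(y^\alpha_j\,\lambda_\alpha(x,s)\,K w^\alpha+\phi\,D_\alpha(x,s)\,\big(B^\alpha(y^\alpha)\,d^\alpha\big)_j\Big).
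\end{gather}
Here $f_j$ and $f_0$ are injection and production rates. The first term in \eqref{flux} is Darcy's law with mobility $\lambda_\alpha$. The second describes diffusion inside the phase, with a matrix $B^\alpha$ acting on the index $j\in J_\alpha$. Both $\lambda_\alpha$ and $D_\alpha$ vanish when $s_\alpha=0$.

Each phase is an ideal mixture in the general sense used, for instance, in \cite{Druet}. In units with $RT=1$, chemical equilibrium means that there are potentials $\mu_1,\dots,\mu_n$, common to all phases, with
\begin{equation}\label{chem}
\mu_j=g_{\alpha j}(p_\alpha)+\ln y^\alpha_j\quad(j\in J_\alpha),\qquad
\frac1{\rho_\alpha}=\sum_{j\in J_\alpha} y^\alpha_j\,v_{\alpha j}(p_\alpha),\qquad v_{\alpha j}:=g_{\alpha j}'.
\end{equation}
The $v_{\alpha j}$ are the partial molar volumes, which are constant in an incompressible phase. If $b_j(x)$ is the external force on a mole of component $j$, the driving forces in \eqref{flux} are
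\begin{equation}\label{forces}
w^\alpha:=\nabla p_\alpha-\rho_\alpha\sum_l y^\alpha_l b_l,\qquad
d^\alpha_j:=\nabla y^\alpha_j+y^\alpha_j\Big(v_{\alpha j}(p_\alpha)\nabla p_\alpha-b_j-\frac{w^\alpha}{\rho_\alpha}\Big).
\end{equation}
Relation \eqref{chem} implies the Gibbs--Duhem equation $dp_\alpha=\rho_\alpha\sum_l y^\alpha_l\,d\mu_l$. Hence, wherever $\mu$ is finite and differentiable,
\begin{equation}\label{forcesmu}
w^\alpha=\rho_\alpha\sum_l y^\alpha_l(\nabla\mu_l-b_l),\qquad
d^\alpha_j=y^\alpha_j\Big(\nabla\mu_j-b_j-\frac{w^\alpha}{\rho_\alpha}\Big).
\end{equation}

The capillary pressures derive from a convex energy $\Pi(x,s)$. Capillary equilibrium is the requirement that
\begin{equation}\label{cap}
s\ \text{ maximises }\ \sigma\mapsto\sigma\cdot p-\Pi(x,\sigma)\ \text{ over }\Delta .
\end{equation}
For two phases that are present, $p_\alpha-p_\gamma$ is then the derivative of $\Pi$ in the direction $e_\alpha-e_\gamma$. For an absent phase, \eqref{chem} defines a virtual pressure, and \eqref{cap} says that it does not exceed the threshold at which the phase would appear.

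The choice $n=N$, $J_\alpha=\{\alpha\}$, $g_{\alpha\alpha}(p)=p$, $f_j=f_0=0$ gives incompressible immiscible flow,
\begin{equation}\label{immiscible}
\phi\,\partial_t s_\alpha=\divv\big(\lambda_\alpha(x,s)\,K(\nabla p_\alpha-b_\alpha)\big),\qquad \alpha=1,\dots,N .
\end{equation}
In the classical model for water, oil and gas, \eqref{immiscible} is closed by two capillary pressure curves,
\begin{equation}\label{leverett}
p_o-p_w=p_{cw}(s_w),\qquad p_g-p_o=p_{cg}(s_g).
\end{equation}
Appendix \ref{examples} shows that \eqref{leverett} is a case of \eqref{cap}.

\textbf{Boundary conditions.} We work in $Q:=\Omega\times]0,T[$, where $\Omega\subset\R^3$ is bounded and $T<\infty$ is arbitrary. We prescribe
\begin{equation}\label{bc}
m(\cdot,0)=m^0\ \text{ in }\Omega,\qquad \mu=\mu^D\ \text{ on }\Gamma_D,\qquad F_j\cdot\nu=0\ \text{ on }\partial\Omega\setminus\Gamma_D .
\end{equation}
The domain consists of rock types $\Omega_1,\dots,\Omega_L$, between which all coefficients may jump. The potentials $\mu_j$ and the normal fluxes are required to be continuous across the interfaces.

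\section{Mathematical analysis: earlier work and new results}

The energy balance controls $\sqrt{\lambda_\alpha}\,\nabla p_\alpha$ in $L^2(Q)$. It says nothing about $\nabla p_\alpha$ where phase $\alpha$ is nearly absent. Yet $p_\alpha$ enters the capillary law, and so it influences the saturations of the other phases. No gradient bound is therefore immediate for any pressure or any saturation.

For two phases the remedy is the \emph{global pressure}, a combination of the phase pressures whose differential is $\sum_\alpha\lambda_\alpha\,dp_\alpha/\sum_\alpha\lambda_\alpha$. Existence for two incompressible immiscible phases goes back to \cite{KrSu,AD}; see also \cite{CJ,Chen}. Compressible phases are treated in \cite{GS,KS}, and discontinuous capillary laws in \cite{CP,APP}.

For three phases this differential form is in general not closed. Closedness is the \emph{total differential condition} of Chavent and Jaffr\'e \cite{CJ}, which ties the mobilities to the capillary pressures; see also \cite{CE}. It fails for superlinear power-law mobilities, whatever the curves in \eqref{leverett} (Appendix \ref{examples}). Existence under this condition is proved in \cite{FS}. One-dimensional flows with a triangular capillarity matrix are treated in \cite{FrSh}. The closest earlier result is due to Canc\`es, Gallou\"et and Monsaingeon \cite{CGM}. They solve \eqref{immiscible} for any $N$ without a global pressure, as a Wasserstein gradient flow. Their method requires $\lambda_\alpha$ to be linear in $s_\alpha$ and the capillary energy to be smooth and uniformly convex. We know of no existence theorem for three phases with general nonlinear degenerate mobilities.

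For miscible flow, the results that we know concern at most two phases. Two components are considered in \cite{Smai,CSS,JRZ}, in the last paper under a condition of low solubility. Several components with a dynamic capillary pressure are considered in \cite{DMZ}. For a single phase, classical solutions of a ternary Darcy--Maxwell--Stefan system were recently obtained under smallness conditions in \cite{Bo26}.

In this paper we prove existence for all $N$ and $n$. We start from the change of variables that Bothe and Druet \cite{BD}, following \cite{DDGG}, used for one compressible phase. They write the densities as the gradient of the conjugate free energy and identify this conjugate with the pressure. They then split the state into relative potentials and one scalar variable, which is treated separately. The constraints on the densities disappear; see \cite{Ju} for the same effect in cross-diffusion. In our setting, $s=\nabla_p\Pi^*$ and $m=\nabla_\mu P$, where $P=\Pi^*(x,p(\mu))$ is the equivalent pore pressure of \cite{Coussy}. The relative variables will converge strongly, and the scalar $P$ only weakly.

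The conjugate alone is not sufficient, because its derivative $s_\alpha$ is not dominated by $\sqrt{\lambda_\alpha}$ in general. The new ingredient is Proposition \ref{KEY}. We add to $\Pi$ a penalty on the \emph{number} of phases present, with increments on widely separated scales, and conjugate again. The resulting function $G$ does not depend on $p_\alpha$ where $s_\alpha$ is small, and $\nabla_pG$ is uniformly close to $s$. The energy then bounds the spatial gradients of both $G$ and $\nabla_pG$. The first bound replaces the global pressure, and the second gives compactness of the saturations.

\subsection{Main results}

The following notions make sense under the hypotheses of Theorem \ref{MAIN}. To include absent components we let
\[
\E^n:=[-\infty,\infty[^{\,n}\setminus\{(-\infty,\dots,-\infty)\},
\]
with the product topology and the conventions $e^{-\infty}=0$ and $0\cdot(-\infty)=0$. For $\mu\in\E^n$, let $p_\alpha=p_\alpha(\mu)$ be the unique root of
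\begin{equation}\label{root}
\sum_{j\in J_\alpha}e^{\mu_j-g_{\alpha j}(p_\alpha)}=1 .
\end{equation}
The summands are the $y^\alpha_j$. If $\mu_j=-\infty$ for all $j\in J_\alpha$, we put $p_\alpha:=-\infty$. For $p\in\E^N$ we define
\begin{equation}\label{conj}
\Pi^*(x,p):=\max_{\sigma\in\Delta}\big(\sigma\cdot p-\Pi(x,\sigma)\big),
\end{equation}
and we call the unique maximiser $S(x,p)$. Then $s=S(x,p(\mu))$, $P:=\Pi^*(x,p(\mu))$ and $m$ are functions of $(x,\mu)$, and \eqref{chem}, \eqref{cap} hold by construction. Equivalent variables are used in numerical work \cite{LHHW}.

For $x\in\Ok$ we use the continuous extensions of the coefficients from $\Omega_k$. We add a superscript $(k)$ when several rock types are involved. We write $1^N:=(1,\dots,1)$, $\Sigma:=\bigcup_k\partial\Omega_k$, and
\[
V:=\{\psi\in W^{1,2}(\Omega;\R^n):\psi=0\text{ on }\Gamma_D\}.
\]

A function $\beta\in C^1(\Ok\times\R^N)$ is called \emph{admissible} if there are $c_\beta\in\R$ and $\eta>0$ such that, for all $t\in\R$ and all $\alpha$,
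\begin{equation}\label{adm}
\beta(x,p+t1^N)=\beta(x,p)+c_\beta t,\qquad \beta_{p_\alpha}(x,p)=0\ \text{ whenever }S_\alpha(x,p)<\eta .
\end{equation}
It is an \emph{$\alpha$-cut-off} if in addition $c_\beta=0$ and $\beta=0$ wherever $S_\alpha<\eta$. Admissible functions and their first derivatives extend continuously to $p\in\E^N$ (Lemma \ref{factor}). An \emph{admissible quantity} on $\Omega_k$ is a function $u(x,\mu)$ of one of two forms: $\beta(x,p)$ with $\beta$ admissible, or $\beta(x,p)\,y^\alpha_j$ with $\beta$ an $\alpha$-cut-off.

\begin{defi}\label{weak}
A measurable map $\mu:Q\to\E^n$ with $P\in L^2(Q)$ is a \emph{weak solution} of \eqref{balance}--\eqref{forces}, \eqref{cap}, \eqref{bc} if the following conditions hold.
\begin{enumerate}[(i)]
\item There are measurable vector fields $\nabla p_\alpha$, $\nabla y^\alpha_j$ on $\{s_\alpha>0\}$ such that $\sqrt{\lambda_\alpha}\,w^\alpha$ and $\sqrt{D_\alpha}\,d^\alpha$, formed by \eqref{forces} and extended by zero, belong to $L^2(Q)$. For every admissible quantity $u$ on $\Omega_k$, the function $u(\cdot,\mu)$ belongs to $L^2(0,T;W^{1,2}(\Omega_k))$, and its gradient obeys the chain rule
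\begin{equation}\label{chain}
\nabla[\beta]=\beta_x+\sum_\gamma\beta_{p_\gamma}\nabla p_\gamma,\qquad
\nabla[\beta\,y^\alpha_j]=y^\alpha_j\,\nabla[\beta]+\beta\,\nabla y^\alpha_j .
\end{equation}
\item There is a measurable map $\mu^\Sigma:\Sigma\times]0,T[\to\E^n$, equal to $\mu^D$ on $\Gamma_D$, such that for every $k$ and every admissible quantity $u$ on $\Omega_k$ the trace of $u(\cdot,\mu)$ on $\partial\Omega_k$ is $u(\cdot,\mu^\Sigma)$.
\item With $F$ from \eqref{flux} and $f:=(f_1,\dots,f_n)$, all $\psi\in C^1([0,T];V)$ with $\psi(T)=0$ satisfy
\begin{equation}\label{weakbalance}
\int_Q\big(\phi\,m\cdot\partial_t\psi+F:\nabla\psi+(f-f_0m)\cdot\psi\big)\,dx\,dt+\int_\Omega\phi\,m^0\cdot\psi(0)\,dx=0 .
\end{equation}
\end{enumerate}
\end{defi}

\begin{theo}\label{MAIN}
Let $N,n\ge1$ and $c_0>0$. Assume the following.
\begin{enumerate}[(a)]
\item $\Omega$ is a bounded Lipschitz domain, and $\Omega_1,\dots,\Omega_L$ are disjoint Lipschitz subdomains whose closures cover $\overline\Omega$. The coefficients $\phi$ and $K$ are bounded and measurable, with $\phi\ge c_0$ and $K\xi\cdot\xi\ge c_0|\xi|^2$.
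\item For each $k$, $\Pi$ extends continuously from $\Omega_k\times\Delta$ to $\Ok\times\Delta$. For $x\in\Ok$, the function $\Pi(x,\cdot)$ is strictly convex, and its restriction to the relative interior of each face of $\Delta$, including $\Delta$ itself, is differentiable.
\item For each $k$, $\lambda_\alpha$ and $D_\alpha$ extend continuously to $\Ok\times\Delta$. They are positive for $s_\alpha>0$ and zero for $s_\alpha=0$.
\item $g_{\alpha j}\in C^2(\R)$, with $c_0\le g_{\alpha j}'\le c_0^{-1}$ and $-c_0^{-1}\le g_{\alpha j}''\le0$.
\item $B^\alpha(y)$ is a linear map of $\{z\in\R^{J_\alpha}:\sum_jz_j=0\}$ into itself. It is continuous in $y$ on the closed simplex of mole fractions, and
\[
\sum_{j\in J_\alpha}\frac{(B^\alpha(y)z)_j\,z_j}{y_j}\ge c_0|z|^2\qquad\text{if $y_j>0$ for all $j\in J_\alpha$}.
\]
\item $b_j\in L^2(\Omega;\R^3)$, the functions $f_0,\dots,f_n\in L^2(\Omega)$ are non-negative, and $\mu^D\in W^{1,2}(\Omega;\R^n)$. Moreover $m^0=m(\cdot,\mu^0)$ for a measurable $\mu^0:\Omega\to\E^n$ with $P(\cdot,\mu^0)\in L^1(\Omega)$.
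\item Either $\Gamma_D\subset\partial\Omega$ is relatively open and non-empty, or we are in the \emph{closed case}: $\Gamma_D=\emptyset$, $f_0=\dots=f_n=0$, and $g'_{\alpha j}\equiv v_j$ with constants $v_j$ independent of $\alpha$.
\end{enumerate}
Then for every $T>0$ there is a weak solution in the sense of Definition \ref{weak}.
\end{theo}

\begin{coro}\label{THREE}
Assume {\rm(a)}, {\rm(b)}, {\rm(c)} and $b_\alpha\in L^2(\Omega;\R^3)$. For every measurable $s^0:\Omega\to\Delta$, the system \eqref{immiscible}, \eqref{cap} has a weak solution on $]0,T[$ with initial value $s^0$. The boundary condition may be no-flux, or mixed with pressure data in $W^{1,2}(\Omega;\R^N)$. In particular, this holds for the three-phase model \eqref{leverett} with continuous, strictly monotone, integrable capillary pressures and any continuous mobilities that vanish exactly on $\{s_\alpha=0\}$.
\end{coro}

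\begin{rem}
\begin{itemize}
\item The fields $\nabla p_\alpha$ and $\nabla y^\alpha_j$ are determined by $\mu$. On each set $\{s_\alpha\ge\eta\}$ they are the gradients of Sobolev functions that coincide there with $p_\alpha$ and $y^\alpha_j$ (Corollary \ref{local}). Defining gradients through truncations is an established device \cite{AD,BBGGPV}. Condition (ii) extends the matching of capillary graphs in \cite{CP}.
\item The capillary pressures may be unbounded, and phases or components may be absent from parts of $\Omega$ initially. The space dimension plays no role in the proof.
\item We do not address uniqueness. Hypothesis (d) keeps the densities between positive constants, so the ideal gas law is covered only after truncation. We also do not cover mobilities that vanish inside the simplex, capillary laws without an energy, or miscible phases without diffusion. The solubility laws in \cite{Smai,CSS,JRZ} need not be of the form \eqref{chem}, so Theorem \ref{MAIN} does not literally contain those results.
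\end{itemize}
\end{rem}

\subsection{Organisation of the paper}
Section \ref{variables} studies the dual variables and shows that the equilibrium relations are stable under the convergence that will be available. Section \ref{substitute} constructs the substitute for the global pressure. Section \ref{estimates} contains the approximate problem and its estimates, and Section \ref{limit} the passage to the limit. Examples and two facts from measure theory are collected in the appendices.

\section{A change of variables: the pressure as a convex conjugate}\label{variables}

Unless stated otherwise, in this section and the next $k$ is fixed and $x\in\Ok$. We write $\max p:=\max_\alpha p_\alpha$ and $\supp s:=\{\alpha:s_\alpha>0\}$. The set
\[
\E^N_0:=\{p\in\E^N:\max p=0\}
\]
is compact, and each $p\in\E^N$ differs from one of its points by a multiple of $1^N$.

\begin{lemma}\label{conjlemma}
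\begin{enumerate}[(i)]
\item $\Pi^*$ and $S$ are continuous on $\Ok\times\E^N$. Adding $t1^N$ to $p$ adds $t$ to $\Pi^*$ and leaves $S$ unchanged. Moreover $|\Pi^*(x,p)-\max p|\le\|\Pi\|_\infty$.
\item If $p_\alpha=-\infty$, then $S_\alpha(x,p)=0$. If $S_\alpha(x,p)=0$, then lowering $p_\alpha$ changes neither $\Pi^*$ nor $S$.
\item $S(x,\cdot)$ maps $\E^N_0$ onto $\Delta$. If $S(x,p)=S(x,p')=s$, then $p_\alpha-p'_\alpha$ has the same value for all $\alpha\in\supp s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function maximised in \eqref{conj} is continuous and strictly concave on the face corresponding to the finite coordinates of $p$, and it equals $-\infty$ elsewhere. So the maximiser exists and is unique. Everything in (i) and (ii) except continuity follows directly.

Let $(x^r,p^r)\to(x,p)$, and pass to a subsequence with $S(x^r,p^r)\to s$. Inserting $\sigma=S(x,p)$ in \eqref{conj} gives $\liminf\Pi^*(x^r,p^r)\ge\Pi^*(x,p)$. The map $(\sigma,p)\mapsto\sigma\cdot p$ is upper semicontinuous on $\Delta\times\E^N$, so
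\[
\limsup\Pi^*(x^r,p^r)\le s\cdot p-\Pi(x,s)\le\Pi^*(x,p).
\]
Hence $\Pi^*(x^r,p^r)\to\Pi^*(x,p)$ and $s=S(x,p)$.

For (iii), restrict $\Pi(x,\cdot)$ to the face that contains $s$ in its relative interior. If $S(x,p)=s$, then $(p_\alpha)_{\alpha\in\supp s}$ is a subgradient of this restriction at $s$. By (b), such a subgradient exists and is unique up to an additive constant. Conversely, any such subgradient, completed by entries $-\infty$, is mapped to $s$.
\end{proof}

The next lemma splits an admissible function into a multiple of the scalar $\Pi^*$ and a part that depends only on the saturations.

\begin{lemma}\label{factor}
An admissible function $\beta$ and its first derivatives extend continuously to $\Ok\times\E^N$. Each of $\beta-c_\beta\Pi^*$, $\beta_x$ and $\beta_{p_\alpha}$ is a continuous function of $(x,S(x,p))\in\Ok\times\Delta$. In particular, these functions are bounded.
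\end{lemma}

\begin{proof}
The set $\{S_\alpha<\eta\}$ is relatively open. In it, $\beta$ is locally independent of $p_\alpha$, and hence so are its first derivatives. By Lemma \ref{conjlemma} and compactness, there is $R>0$ such that this set contains all points with $p_\alpha\le\max p-R$. Therefore $\beta$ and its first derivatives do not change if every $p_\alpha$ is replaced by $\max\{p_\alpha,\max p-R\}$. This formula gives the continuous extensions, which are still locally independent of $p_\alpha$ in $\{S_\alpha<\eta\}$.

Let $u$ be one of the functions in the second assertion. It is invariant under $p\mapsto p+t1^N$. By Lemma \ref{conjlemma}(ii), it does not change when the pressure of a phase with zero saturation is lowered to $-\infty$. By Lemma \ref{conjlemma}(iii), it is thus constant on the fibres of $(x,p)\mapsto(x,S(x,p))$. This map is a continuous surjection of the compact space $\Ok\times\E^N_0$ onto $\Ok\times\Delta$. It is therefore a quotient map, and the claim follows.
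\end{proof}

We turn to chemical equilibrium. The relative part of the state is described by
\[
Z(x,\mu):=\big(s_\alpha,\ s_\alpha y^\alpha_j,\ s_\alpha y^\alpha_j\,v_{\alpha j}(p_\alpha)\big)_{\alpha,\,j\in J_\alpha},
\]
where the products are zero if $s_\alpha=0$. Where $s_\alpha>0$, the quantities $y^\alpha$, $y^\alpha_jv_{\alpha j}(p_\alpha)$ and $\rho_\alpha$ are continuous functions of $Z$. In particular, $Z$ determines $m$. By Lemma \ref{factor}, every admissible quantity has the form
\begin{equation}\label{split}
u(x,\mu)=c_\beta\,P(x,\mu)+\hat u\big(x,Z(x,\mu)\big)
\end{equation}
with $\hat u$ bounded and continuous.

\begin{lemma}\label{flash}
\begin{enumerate}[(i)]
\item $P$, $m$ and $Z$ are continuous on $\Ok\times\E^n$, and $m$ and $Z$ are bounded. We have $\mu_j\le C(1+|P|)$, and the sets $\{(x,\mu):|P|\le R\}$ are compact.
\item Let $m=m(x,\mu)$, and let $\mu'\in\E^n$ be finite on $\supp m$. Then
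\begin{equation}\label{subgrad}
\sum_{j\in\supp m}m_j\,(\mu'_j-\mu_j)\le P(x,\mu')-P(x,\mu).
\end{equation}
Equality implies $Z(x,\mu')=Z(x,\mu)$.
\item If $m(x,\mu)=m(x,\mu')$, then $Z(x,\mu)=Z(x,\mu')$. Moreover, for $0<\theta<1$ the point $\mu^\theta:=(1-\theta)\mu+\theta\mu'$ satisfies
\[
m(x,\mu^\theta)=m(x,\mu),\qquad P(x,\mu^\theta)=(1-\theta)P(x,\mu)+\theta P(x,\mu').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In \eqref{root} all summands are at most $1$, and one is at least $1/n$. Hence
\[
\max_{j\in J_\alpha}g_{\alpha j}^{-1}(\mu_j)\le p_\alpha\le\max_{j\in J_\alpha}g_{\alpha j}^{-1}(\mu_j+\ln n).
\]
Together with the implicit function theorem in the variables $e^{\mu_j}$, this shows that $p:\E^n\to\E^N$ is continuous. The quantities $y^\alpha$, $\rho_\alpha$, $v_{\alpha j}(p_\alpha)$ are bounded, and continuous where $p_\alpha>-\infty$. The assertions now follow from (d) and Lemma \ref{conjlemma}(i),(ii). For the compactness, note that $|P|\le R$ confines $\max\mu$ to a bounded interval.

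(ii) Primes denote values at $\mu'$. Let $s_\alpha>0$. Then $\supp y^\alpha\subset\supp m$, so $p'_\alpha$ is finite. Summing over $j\in\supp y^\alpha$ and using \eqref{chem}, we obtain
\[
\sum_jy^\alpha_j(\mu'_j-\mu_j)=\sum_jy^\alpha_j\ln\frac{(y^\alpha_j)'}{y^\alpha_j}+\sum_jy^\alpha_j\big(g_{\alpha j}(p'_\alpha)-g_{\alpha j}(p_\alpha)\big)\le\frac{p'_\alpha-p_\alpha}{\rho_\alpha}.
\]
Here we used Jensen's inequality for the first sum and the concavity of $g_{\alpha j}$ for the second. Equality forces $(y^\alpha)'=y^\alpha$, and $v_{\alpha j}(p'_\alpha)=v_{\alpha j}(p_\alpha)$ for $j\in\supp y^\alpha$. We multiply by $s_\alpha\rho_\alpha$ and sum over $\alpha\in\supp s$. It remains to note that
\[
\sum_{\alpha\in\supp s}s_\alpha(p'_\alpha-p_\alpha)=s\cdot p'-\Pi(x,s)-P\le P'-P,
\]
with equality only if $s'=s$.

(iii) Both $\mu$ and $\mu'$ are finite on $\supp m$. We add \eqref{subgrad} to the same inequality with $\mu$ and $\mu'$ exchanged, and find that both are equalities. Hence $Z=Z'$.

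By \eqref{subgrad}, $P(x,\cdot)$ has a subgradient at each point of $\R^n$, so it is convex there. By continuity, $P(x,\mu^\theta)-P\le\theta(P'-P)$. On the other hand, \eqref{subgrad} gives
\[
P(x,\mu^\theta)-P\ge\theta\sum_{j\in\supp m}m_j(\mu'_j-\mu_j)=\theta(P'-P).
\]
So equality holds, and (ii) yields $Z(x,\mu^\theta)=Z$.
\end{proof}

The pressure need not be determined by $m$, for instance if the phases are incompressible. We can therefore expect only weak convergence of $P$. The following statement shows that this suffices, both in the bulk and on the interfaces.

\begin{prop}\label{closure}
Let $\mathcal K\subset\{1,\dots,L\}$ be non-empty. Let $E$ be a measurable subset of $Q$, or of $\Sigma\times]0,T[$ with the surface measure, such that $x\in\bigcap_{k\in\mathcal K}\Ok$ for all $(x,t)\in E$. Let $\mu^r:E\to\E^n$ be measurable. Assume for each $k\in\mathcal K$ that $m^{(k)}(\cdot,\mu^r)$ converges in measure and that $P^{(k)}(\cdot,\mu^r)$ is bounded in $L^2(E)$.

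Then there are a subsequence and a measurable $\mu:E\to\E^n$ such that, for all $k\in\mathcal K$,
\[
Z^{(k)}(\cdot,\mu^r)\to Z^{(k)}(\cdot,\mu)\ \text{ a.e.},\qquad P^{(k)}(\cdot,\mu^r)\rightharpoonup P^{(k)}(\cdot,\mu)\ \text{ in }L^2(E).
\]
\end{prop}

\begin{proof}
On the compact set $\{|P^{(k)}|\le R\}$, Lemma \ref{flash}(iii) shows that $Z^{(k)}$ is constant on the fibres of $(x,\mu)\mapsto(x,m^{(k)})$. It is therefore a uniformly continuous function of $(x,m^{(k)})$ there. The set where $|P^{(k)}(\cdot,\mu^r)|>R$ has measure at most $CR^{-2}$. Hence $Z^{(k)}(\cdot,\mu^r)$ is a Cauchy sequence in measure. Along a subsequence, for all $k\in\mathcal K$,
\[
m^{(k)}(\cdot,\mu^r)\to\bar m^{(k)},\quad Z^{(k)}(\cdot,\mu^r)\to\bar Z^{(k)}\ \text{ a.e.},\qquad P^{(k)}(\cdot,\mu^r)\rightharpoonup\bar P^{(k)} .
\]

For $z=(x,t)\in E$ let
\[
\mathcal F(z):=\{\mu\in\E^n:m^{(k)}(x,\mu)=\bar m^{(k)}(z)\text{ for all }k\in\mathcal K\}.
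\]
By Lemma \ref{flash}(iii), the image of $\mathcal F(z)$ under $\mu\mapsto(P^{(k)}(x,\mu))_{k\in\mathcal K}$ is convex. By Lemma \ref{flash}(i), for almost all $z$ this image contains every finite accumulation point of the sequence $(P^{(k)}(x,\mu^r(z)))_{k\in\mathcal K}$. By Lemma \ref{young} it contains $(\bar P^{(k)}(z))_{k\in\mathcal K}$.

Thus for almost all $z$ there is $\mu(z)\in\mathcal F(z)$ with $P^{(k)}(x,\mu(z))=\bar P^{(k)}(z)$ for all $k\in\mathcal K$. Lemma \ref{borel}, applied to $(x,\mu)\mapsto(x,(m^{(k)},P^{(k)})_{k\in\mathcal K})$, allows us to choose $\mu(z)$ measurably. Finally, $Z^{(k)}(x,\cdot)$ is constant on $\mathcal F(z)$, and this set contains an accumulation point of $\mu^r(z)$. The constant is therefore $\bar Z^{(k)}(z)$.
\end{proof}

\section{A substitute for the global pressure}\label{substitute}

So far we have not shown that useful admissible functions exist. This is the central point of the paper.

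\begin{prop}\label{KEY}
For every $\ep>0$ there is a smooth admissible function $G$ on $\Ok\times\R^N$ with $c_G=1$ and
\begin{equation}\label{Gclose}
|\nabla_pG(x,p)-S(x,p)|\le2\ep\qquad\text{for all }(x,p).
\end{equation}
Each derivative $G_{p_\alpha}$ is an $\alpha$-cut-off.
\end{prop}

\begin{proof}
In the first three steps we fix $x_0\in\Ok$ and omit it from the notation.

\emph{Step 1: the cost of forbidding phases.} For $I\subset\{1,\dots,N\}$, let $p^I$ be the vector obtained from $p$ by replacing the entries outside $I$ with $-\infty$. Put $\Pi^*_I(p):=\Pi^*(p^I)$, with the value $-\infty$ if $p^I$ has no finite entry. This is the maximum in \eqref{conj} over the face $\{\supp\sigma\subset I\}$. For $I\neq\emptyset$, the function $\Pi^*_I$ is convex on $\R^N$ and has the continuous subgradient $S(p^I)$. So it is of class $C^1$, with $\nabla\Pi^*_I(p)=S(p^I)$.

Define the gap
\[
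\omega_I(p):=\Pi^*(p)-\Pi^*_I(p)\in[0,\infty].
\]
By Lemma \ref{conjlemma}, it is invariant under $p\mapsto p+t1^N$ and continuous from $\E^N_0$ into $[0,\infty]$. Since the maximiser in \eqref{conj} is unique,
\begin{equation}\label{gapzero}
\omega_I(p)=0\iff\supp S(p)\subset I,
\end{equation}
and in this case $S(p^I)=S(p)$. By compactness of $\E^N_0$, there is $\delta_0>0$ such that for all $I$ and $p$
\begin{equation}\label{gap1}
\omega_I(p)\le\delta_0\ \Longrightarrow\ |S(p^I)-S(p)|\le\ep .
\end{equation}

Next, for each $\delta>0$ there is $\delta'>0$ such that for all $I$, all $\alpha\in I$ and all $p$
\begin{equation}\label{gap2}
\omega_I(p)\le\delta'\ \text{ and }\ S_\alpha(p)\le\delta'\ \Longrightarrow\ \omega_{I\setminus\{\alpha\}}(p)<\delta .
\end{equation}
Otherwise compactness would give a point with $\omega_I=0$, $S_\alpha=0$ and $\omega_{I\setminus\{\alpha\}}\ge\delta$, contrary to \eqref{gapzero}.

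\emph{Step 2: a reward for using fewer phases.} For $i=1,\dots,N$ we choose successively $0<\delta_i\le\delta_{i-1}/2$ such that \eqref{gap2} holds with $\delta=\delta_{i-1}/2$ and $\delta'=\delta_i$. For $p\in\R^N$ we define
\begin{equation}\label{G0}
G^0(p):=\max_{I\neq\emptyset}\big(\Pi^*_I(p)+\delta_{|I|}\big)=\Pi^*(p)+\max_{I\ne\emptyset}\big(\delta_{|I|}-\omega_I(p)\big).
\end{equation}
This is the conjugate of $\sigma\mapsto\Pi(\sigma)-\delta_{|\supp\sigma|}$. It is Lipschitz continuous, and $G^0(p+t1^N)=G^0(p)+t$.

Call $I$ \emph{active} at $p$ if it attains the maximum in \eqref{G0}. The full index set has gap zero, so the last maximum is positive. Hence an active set $I$ satisfies $\omega_I(p)\le\delta_{|I|}$.

We claim that no active set contains an index $\alpha$ with $S_\alpha(p)\le\delta_N$. Suppose that $I$ does, and let $i=|I|$. Then $\omega_I(p)\le\delta_i$ and $S_\alpha(p)\le\delta_i$, so \eqref{gap2} gives $\omega_{I\setminus\{\alpha\}}(p)<\delta_{i-1}/2$. Since $\omega_\emptyset=\infty$, the set $I\setminus\{\alpha\}$ is not empty. Moreover
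\[
\delta_{i-1}-\omega_{I\setminus\{\alpha\}}(p)>\frac{\delta_{i-1}}2\ge\delta_i\ge\delta_i-\omega_I(p).
\]
Thus $I$ is not active, which proves the claim.

At a point where $G^0$ is differentiable, its gradient equals $\nabla\Pi^*_I(p)=S(p^I)$ for every active $I$. By \eqref{gap1} and the claim, almost all $p\in\R^N$ therefore satisfy
\begin{equation}\label{G0prop}
|\nabla G^0(p)-S(p)|\le\ep,\qquad G^0_{p_\alpha}(p)=0\ \text{ if }S_\alpha(p)\le\delta_N .
\end{equation}

\emph{Step 3: smoothing.} The map $(x,p,\xi)\mapsto S(x,p+\xi)$ is continuous on the compact set $\Ok\times\E^N_0\times\{|\xi|\le1\}$. Using the invariance under $p\mapsto p+t1^N$, we find $r>0$ such that
\[
|S(x_0,p+\xi)-S(x,p)|\le\min\{\ep,\delta_N/2\}\qquad\text{for all }p\in\R^N,\ |\xi|\le r,\ |x-x_0|\le r .
\]
Let $G^{x_0}$ be the convolution of $G^0$ with a mollifier supported in $\{|\xi|\le r\}$. Then $G^{x_0}(p+t1^N)=G^{x_0}(p)+t$. For $|x-x_0|\le r$, \eqref{G0prop} gives
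\[
|\nabla G^{x_0}(p)-S(x,p)|\le2\ep,\qquad G^{x_0}_{p_\alpha}(p)=0\ \text{ if }S_\alpha(x,p)<\delta_N/2 .
\]

\emph{Step 4: dependence on $x$.} Cover $\Ok$ by finitely many of the balls from Step 3, with centres $x_1,\dots,x_M$. Let $\zeta_1,\dots,\zeta_M$ be a smooth partition of unity on $\Ok$ subordinate to this cover. Then
\[
G(x,p):=\sum_{i=1}^M\zeta_i(x)\,G^{x_i}(p)
\]
satisfies \eqref{Gclose}. It also satisfies \eqref{adm} with $c_G=1$, where $\eta$ is the least of the finitely many numbers $\delta_N/2$. The derivative $G_{p_\alpha}$ is invariant under $p\mapsto p+t1^N$ and vanishes on $\{S_\alpha<\eta\}$. Its derivative $\partial_{p_\gamma}G_{p_\alpha}=\partial_{p_\alpha}G_{p_\gamma}$ vanishes on the open set $\{S_\gamma<\eta\}$. So $G_{p_\alpha}$ is an $\alpha$-cut-off.
\end{proof}

\begin{coro}\label{local}
Let $\mu$ be a weak solution and $\eta_0>0$. In $\Omega_k\times]0,T[$, the functions $p_\alpha$ and $y^\alpha_j$ coincide a.e.\ on $\{s_\alpha\ge\eta_0\}$ with elements of $L^2(0,T;W^{1,2}(\Omega_k))$ whose gradients equal $\nabla p_\alpha$ and $\nabla y^\alpha_j$ on that set. In particular, these fields are determined by $\mu$.
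\end{coro}

\begin{proof}
Take $G$ with $\ep=\eta_0/8$, and $\chi\in C^1(\R)$ with $\chi(0)=0$ and $\chi=1$ on $[\eta_0/2,\infty[$. Then $\beta_0:=\chi(G_{p_\alpha})$ is an $\alpha$-cut-off, and $\beta_1:=G+\beta_0\,(p_\alpha-G)$ is admissible. On the open set $\{S_\alpha>3\eta_0/4\}$ we have $\beta_0=1$ and $\beta_1=p_\alpha$. We apply \eqref{chain} to $\beta_1$ and $\beta_0y^\alpha_j$.
\end{proof}

\section{Estimates for the approximate problem}\label{estimates}

Let $\mu\in W^{1,2}(\Omega;\R^n)$. By (d), the maps $\mu\mapsto p_\alpha,y^\alpha,\rho_\alpha$ are $C^1$ on $\R^n$ with bounded derivatives. So these quantities belong to $W^{1,2}(\Omega)$, and \eqref{forcesmu} and \eqref{chain} hold by the ordinary chain rule. We define the dissipation
\[
\mathcal D:=\sum_\alpha\big(\lambda_\alpha|w^\alpha|^2+D_\alpha|d^\alpha|^2\big).
\]
By \eqref{forcesmu}, $F=-\mathbb A(x,\mu)(\nabla\mu-b)$ with a bounded matrix $\mathbb A$ that is measurable in $x$ and continuous in $\mu$. Since $\sum_j(B^\alpha d^\alpha)_j=0$, hypotheses (a), (d) and (e) give
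\begin{equation}\label{coercive}
\begin{split}
-F:(\nabla\mu-b)&=\sum_\alpha\Big(\lambda_\alpha Kw^\alpha\cdot w^\alpha+\phi\rho_\alpha D_\alpha\sum_{j\in J_\alpha}\frac{(B^\alpha d^\alpha)_j\cdot d^\alpha_j}{y^\alpha_j}\Big)\ge c\,\mathcal D,\\
|F|^2&\le C\,\mathcal D .
\end{split}
\end{equation}
This computation is algebraic, so it also shows that $\mathbb A$ is non-negative.

For $\ep>0$ and $G$ as in Proposition \ref{KEY}, we introduce on $\Omega_k$ the approximate concentrations
\begin{equation}\label{mtilde}
\tilde m(x,\mu):=\sum_\alpha G_{p_\alpha}(x,p)\,\rho_\alpha\,y^\alpha,\qquad\text{which satisfy}\quad|\tilde m-m|\le C\ep .
\end{equation}
The constant does not depend on $\ep$. Since $G_{p_\alpha}$ is an $\alpha$-cut-off, $\tilde m$ is a bounded continuous function of $(x,Z)$.

\begin{lemma}\label{spatial}
Let $\mu\in\mu^D+V$. In the closed case assume also that $\int_\Omega P\,dx=0$. Let $u$ be an admissible quantity on $\Omega_k$ or a component of $\tilde m$. Then
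\[
\|P\|_{L^2(\Omega)}+\|P^{(k)}\|_{L^2(\partial\Omega_k)}+\|u(\cdot,\mu)\|_{W^{1,2}(\Omega_k)}\le C\big(1+\|\mathcal D\|_{L^1(\Omega)}^{1/2}\big),
\]
where $C$ depends on $u$ and the data, but not on $\mu$.
\end{lemma}

\begin{proof}
By (c), $\lambda_\alpha$ and $D_\alpha$ have a positive lower bound on $\{s_\alpha\ge\eta\}$. By \eqref{forces} and (d),
\[
|\nabla p_\alpha|+|\nabla y^\alpha|+|\nabla\rho_\alpha|\le C_\eta\big(\mathcal D^{1/2}+|b|\big)\qquad\text{on }\{s_\alpha\ge\eta\}.
\]
In the gradient of $u(\cdot,\mu)$, these three gradients occur only with bounded factors that vanish for $s_\alpha<\eta$. The remaining terms are bounded by Lemma \ref{factor}. Hence
\begin{equation}\label{gradu}
|\nabla[u(\cdot,\mu)]|\le C\big(1+|b|+\mathcal D^{1/2}\big).
\end{equation}

Now fix one function $G^{(k)}$ from Proposition \ref{KEY} for each rock type, and let $u_k:=G^{(k)}(\cdot,p)$. By Lemmas \ref{conjlemma} and \ref{factor},
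\begin{equation}\label{ukP}
|u_k-P^{(k)}|+|u_k-\max p|\le C
\end{equation}
in $\Omega_k$ and on $\partial\Omega_k$. Since $p\in W^{1,2}(\Omega)$ has the same trace on both sides of an interface, $|u_k-u_{k'}|\le C$ on $\partial\Omega_k\cap\partial\Omega_{k'}$. On $\Gamma_D\cap\partial\Omega_k$ we have $|u_k|\le C(1+|\mu^D|)$.

We use the piecewise Poincar\'e inequality
\[
\sum_k\|u_k\|_{W^{1,2}(\Omega_k)}\le C\sum_k\Big(\|\nabla u_k\|_{L^2(\Omega_k)}+\sum_{k'}\|u_k-u_{k'}\|_{L^2(\partial\Omega_k\cap\partial\Omega_{k'})}+\|u_k\|_{L^2(\Gamma_D\cap\partial\Omega_k)}\Big).
\]
It follows from the usual compactness argument, because a piecewise constant function without jumps is constant in the connected set $\Omega$. In the closed case the terms on $\Gamma_D$ are replaced by $|\sum_k\int_{\Omega_k}u_k\,dx|$, which is bounded by \eqref{ukP}. Together with \eqref{gradu}, this bounds $u_k$ in $W^{1,2}(\Omega_k)$. The estimates for $P$ follow from \eqref{ukP} and the trace theorem. The estimate for $u$ then follows from $|u|\le C(1+|P|)$ and \eqref{gradu}.
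\end{proof}

We approximate by implicit time steps in the dual variables, as Alt and Luckhaus \cite{AL} did for non-degenerate systems. Let $\tau\le1$ be such that $T/\tau$ is an integer. For $i=1,\dots,T/\tau$ we look for $\mu^i\in\mu^D+V$ such that, for all $\psi\in V$,
\begin{equation}\label{scheme}
\int_\Omega\Big(\phi\,\frac{m^i-m^{i-1}}\tau\cdot\psi-F^i:\nabla\psi\Big)dx+\tau\,(\mu^i,\psi)_{W^{1,2}(\Omega)}=\int_\Omega(f-f_0m^i)\cdot\psi\,dx .
\end{equation}
A superscript $i$ denotes evaluation at $\mu^i$. A superscript $\tau$ will denote the step function equal to the $i$-th value on $](i-1)\tau,i\tau]$.

\begin{prop}\label{energy}
The problems \eqref{scheme} have solutions, and with $C$ independent of $\tau$,
\begin{equation}\label{apriori}
\int_Q\mathcal D^\tau\,dx\,dt+\tau\,\|\mu^\tau\|^2_{L^2(0,T;W^{1,2}(\Omega))}\le C .
\end{equation}
\end{prop}

\begin{proof}
Freeze the argument $\mu$ of $m$ and $\mathbb A$ in \eqref{scheme} at some $\bar\mu\in L^2(\Omega;\R^n)$. The resulting linear problem is uniquely solvable by the Lax--Milgram lemma. Since $m$ and $\mathbb A$ are bounded, its solution is bounded in $W^{1,2}(\Omega)$ independently of $\bar\mu$. By dominated convergence and uniqueness, it depends continuously on $\bar\mu$ in $L^2(\Omega)$. Schauder's theorem gives $\mu^i$.

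For $i\ge0$ define the free energy density $h^i:=m^i\cdot\mu^i-P^i$. Inequality \eqref{subgrad} with $\mu'=0$ gives $h^i\ge-P(\cdot,0)\ge-C$. Lemma \ref{flash}(i) gives $h^i\le C(1+|P^i|)$, so $h^0$ is integrable by (f). Inequality \eqref{subgrad} with $\mu=\mu^{i-1}$ and $\mu'=\mu^i$ reads
\[
(m^i-m^{i-1})\cdot\mu^i\ge h^i-h^{i-1}.
\]

We take $\psi=\tau(\mu^i-\mu^D)$ in \eqref{scheme}. By \eqref{coercive},
\[
-\int_\Omega F^i:\nabla(\mu^i-\mu^D)\,dx\ge c\,\|\mathcal D^i\|_{L^1}-C\,\|\mathcal D^i\|_{L^1}^{1/2}\,\|b-\nabla\mu^D\|_{L^2}.
\]
The source term is absent in the closed case. Otherwise we use $f_j,f_0\ge0$, the bound $\mu^i_j\le C(1+|P^i|)$, and $-m^i\cdot\mu^i=-h^i-P^i\le C+|P^i|$. With Lemma \ref{spatial} we obtain
\[
\int_\Omega(f-f_0m^i)\cdot(\mu^i-\mu^D)\,dx\le C\big(1+\|P^i\|_{L^2}\big)\le C\big(1+\|\mathcal D^i\|_{L^1}^{1/2}\big).
\]
By Young's inequality,
\[
\int_\Omega\phi\,\big(h^i-h^{i-1}-(m^i-m^{i-1})\cdot\mu^D\big)\,dx+\frac{c\tau}2\|\mathcal D^i\|_{L^1}+\frac{\tau^2}2\|\mu^i\|^2_{W^{1,2}}\le C\tau .
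\]
We sum over $i$. The first term telescopes, and its sum is bounded below because $h^i\ge-C$, $h^0\in L^1(\Omega)$ and $m$ is bounded.
\end{proof}

By \eqref{apriori}, the regularising term in \eqref{scheme} is a functional $R^\tau$ with
\begin{equation}\label{remainder}
\|R^\tau\|_{L^2(0,T;V^*)}\le C\sqrt\tau .
\end{equation}
In the closed case, adding $\theta\,(v_1,\dots,v_n)$ to $\mu$ adds $\theta$ to all $p_\alpha$ and to $P$. If $\theta$ depends only on time, this leaves $Z$, $m$, $F$ and $\mathcal D$ unchanged. We use this freedom to arrange $\int_\Omega P^\tau(t)\,dx=0$ for all $t$, keeping the functional $R^\tau$ as it is. In both cases, Lemma \ref{spatial} and \eqref{apriori} then give
\begin{equation}\label{bounds}
\|P^\tau\|_{L^2(Q)}+\|P^{(k)}(\cdot,\mu^\tau)\|_{L^2(\partial\Omega_k\times]0,T[)}+\|u(\cdot,\mu^\tau)\|_{L^2(0,T;W^{1,2}(\Omega_k))}\le C_u
\end{equation}
for every admissible quantity $u$, and for $u=\tilde m$.

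\section{Passage to the limit and proof of the existence theorem}\label{limit}

\begin{proof}[Proof of Theorem \ref{MAIN}]
We let $\tau\to0$ and pass to subsequences without relabelling. We write $Q_k:=\Omega_k\times]0,T[$.

\emph{Step 1: strong convergence of the concentrations.} By \eqref{scheme}, \eqref{coercive}, \eqref{apriori} and \eqref{remainder}, every $\psi\in C^\infty_c(\Omega;\R^n)$ satisfies
\[
\Big|\int_\Omega\phi\,\big(m^\tau(t)-m^\tau(t')\big)\cdot\psi\,dx\Big|\le C_\psi\,(|t-t'|+\tau)^{1/2}.
\]
The functions $m^\tau$ are uniformly bounded. A diagonal Arzel\`a--Ascoli argument therefore gives a function $\bar m$ with $m^\tau(t)\rightharpoonup\bar m(t)$ in $L^2(\Omega)$ for every $t$. Since $L^2(\Omega_k)$ embeds compactly into $W^{1,2}(\Omega_k)^*$, dominated convergence yields
\begin{equation}\label{negative}
\phi\,m^\tau\to\phi\,\bar m\qquad\text{in }L^2(0,T;W^{1,2}(\Omega_k)^*).
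\end{equation}

Fix $\ep>0$. By \eqref{bounds}, every subsequence has a further subsequence along which $\tilde m^\tau$ converges weakly in $L^2(0,T;W^{1,2}(\Omega_k))$, say to $\hat m$. By \eqref{mtilde}, $|\hat m-\bar m|\le C\ep$. Using \eqref{negative}, we find along this subsequence that
\[
\limsup\int_{Q_k}\phi\,|m^\tau|^2\le\lim\int_{Q_k}\phi\,m^\tau\cdot\tilde m^\tau+C\ep=\int_{Q_k}\phi\,\bar m\cdot\hat m+C\ep\le\int_{Q_k}\phi\,|\bar m|^2+2C\ep .
\]
As $\ep$ is arbitrary, $m^\tau\to\bar m$ in $L^2(Q)$.

\emph{Step 2: the limit state.} We apply Proposition \ref{closure} with $E=Q_k$ and $\mathcal K=\{k\}$ for each $k$. This gives a measurable $\mu:Q\to\E^n$ with
\begin{equation}\label{conv}
Z^\tau\to Z\ \text{ a.e.\ in }Q,\qquad P^\tau\rightharpoonup P\ \text{ in }L^2(Q).
\end{equation}
Symbols without the superscript $\tau$ now refer to $\mu$. In particular $s^\tau\to s$ a.e., and $\bar m=m$. Almost everywhere on $\{s_\alpha>0\}$, the quantities $y^\alpha$, $\rho_\alpha$ and $y^\alpha_jv_{\alpha j}(p_\alpha)$ converge as well. By \eqref{split} and \eqref{bounds}, every admissible quantity satisfies
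\begin{equation}\label{uconv}
u(\cdot,\mu^\tau)\rightharpoonup u(\cdot,\mu)\qquad\text{in }L^2(0,T;W^{1,2}(\Omega_k)).
\end{equation}

\emph{Step 3: the gradients.} By \eqref{apriori} we may assume that
\[
\sqrt{\lambda_\alpha^\tau}\,w^{\alpha,\tau}\rightharpoonup W^\alpha,\qquad\sqrt{D^\tau_\alpha}\,d^{\alpha,\tau}\rightharpoonup Y^\alpha\qquad\text{in }L^2(Q).
\]
On $\{s_\alpha>0\}$ we put $w^\alpha:=W^\alpha/\sqrt{\lambda_\alpha}$ and $d^\alpha:=Y^\alpha/\sqrt{D_\alpha}$. We define $\nabla p_\alpha$ and $\nabla y^\alpha_j$ there by solving \eqref{forces}:
\begin{equation}\label{solve}
\nabla p_\alpha=w^\alpha+\rho_\alpha\sum_ly^\alpha_lb_l,\qquad
\nabla y^\alpha_j=d^\alpha_j-y^\alpha_j\Big(v_{\alpha j}(p_\alpha)\nabla p_\alpha-b_j-\frac{w^\alpha}{\rho_\alpha}\Big).
\end{equation}
The integrability required in Definition \ref{weak}(i) holds by construction.

Let $\theta^\tau$ be uniformly bounded functions that converge a.e.\ to $\theta$ and vanish wherever $s^\tau_\alpha<\eta$, for some fixed $\eta>0$. Then $\theta^\tau/\sqrt{\lambda^\tau_\alpha}$ and $\theta^\tau/\sqrt{D^\tau_\alpha}$, taken to be zero where $s^\tau_\alpha<\eta$, are uniformly bounded and converge a.e. Their limits vanish on $\{s_\alpha=0\}$. Hence $\theta^\tau w^{\alpha,\tau}\rightharpoonup\theta w^\alpha$ and $\theta^\tau d^{\alpha,\tau}\rightharpoonup\theta d^\alpha$ in $L^2$. The relations \eqref{solve} also hold for $\mu^\tau$, and their bounded coefficients converge a.e.\ on $\{s_\alpha>0\}$ by Step 2. Therefore
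\begin{equation}\label{product}
\theta^\tau\nabla p^\tau_\alpha\rightharpoonup\theta\,\nabla p_\alpha,\qquad\theta^\tau\nabla y^{\alpha,\tau}_j\rightharpoonup\theta\,\nabla y^\alpha_j\qquad\text{in }L^2 .
\end{equation}

Now write the chain rule \eqref{chain} for $\mu^\tau$. By Lemma \ref{factor}, $\beta_x$ and $\beta_{p_\gamma}$ are continuous functions of $(x,s^\tau)$, and $\beta_{p_\gamma}$ vanishes for $s^\tau_\gamma<\eta$. If $\beta$ is an $\alpha$-cut-off, then $\beta$ is also such a function, and both $\beta$ and its derivatives vanish for $s^\tau_\alpha<\eta$. Their products with $y^{\alpha,\tau}_j$ then converge a.e.\ as well. Thus every term either converges boundedly a.e.\ or is of the type \eqref{product}. Together with \eqref{uconv}, this proves \eqref{chain} for $\mu$.

\emph{Step 4: boundary and interface conditions.} Fix $k$ and $\ep$. By \eqref{conv}, $\tilde m^\tau$ converges in $L^2(Q_k)$, and by \eqref{bounds} it is bounded in $L^2(0,T;W^{1,2}(\Omega_k))$. The inequality
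\[
\|u\|^2_{L^2(\partial\Omega_k)}\le C\,\|u\|_{L^2(\Omega_k)}\|u\|_{W^{1,2}(\Omega_k)}
\]
shows that its traces converge in $L^2(\partial\Omega_k\times]0,T[)$. These traces are the values of $\tilde m$ at the trace of $\mu^\tau$. By \eqref{mtilde} they differ from $m^{(k)}(\cdot,\mu^\tau)$ by at most $C\ep$. As $\ep$ is arbitrary, $m^{(k)}(\cdot,\mu^\tau)$ is a Cauchy sequence in $L^2(\partial\Omega_k\times]0,T[)$.

We split $\Sigma\setminus\Gamma_D$ into finitely many sets according to the value of $\mathcal K(x):=\{k:x\in\partial\Omega_k\}$. By \eqref{bounds}, Proposition \ref{closure} applies to the traces of $\mu^\tau$ on the product of each of these sets with $]0,T[$. This defines $\mu^\Sigma$ outside $\Gamma_D$. On $\Gamma_D$ we put $\mu^\Sigma:=\mu^D$, which is the trace of every $\mu^\tau$.

By \eqref{split}, the trace of $u(\cdot,\mu^\tau)$ on $\partial\Omega_k$ converges weakly in $L^2$ to $u(\cdot,\mu^\Sigma)$, for every admissible quantity $u$ on $\Omega_k$. By \eqref{uconv}, it also converges weakly to the trace of $u(\cdot,\mu)$. This is Definition \ref{weak}(ii).

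\emph{Step 5: the balance equations.} In \eqref{flux} for $\mu^\tau$, the fields $\sqrt{\lambda^\tau_\alpha}\,w^{\alpha,\tau}$ and $\sqrt{D^\tau_\alpha}\,d^{\alpha,\tau}$ are multiplied by the uniformly bounded coefficients
\[
\rho^\tau_\alpha\,y^{\alpha,\tau}_j\sqrt{\lambda^\tau_\alpha}\,K\qquad\text{and}\qquad\phi\,\rho^\tau_\alpha\sqrt{D^\tau_\alpha}\,B^\alpha(y^{\alpha,\tau}).
\]
These converge a.e.\ on $\{s_\alpha>0\}$ by Step 2, and they tend to zero a.e.\ on $\{s_\alpha=0\}$ by (c). Hence $F^\tau\rightharpoonup F$ in $L^2(Q)$.

Let $\psi$ be as in Definition \ref{weak}(iii). We test \eqref{scheme} with $\tau\psi((i-1)\tau)$, sum over $i$, and sum by parts in the first term. Using $m^\tau\to m$, $F^\tau\rightharpoonup F$ and \eqref{remainder}, we obtain \eqref{weakbalance} in the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{THREE}]
Take $n=N$, $J_\alpha=\{\alpha\}$, $g_{\alpha\alpha}(p)=p$ and no sources. Then $\mu=p$, $\rho_\alpha=1$, $m=s$ and $d^\alpha=0$, so $D_\alpha$ and $B^\alpha$ play no role. Hypotheses (d), (e) and (g) hold. By Lemmas \ref{conjlemma}(iii) and \ref{borel}, there is a measurable $\mu^0:\Omega\to\E^N_0$ with $S(\cdot,\mu^0)=s^0$. The function $P(\cdot,\mu^0)$ is bounded, so (f) holds and Theorem \ref{MAIN} applies. The law \eqref{leverett} is checked in Appendix \ref{examples}.
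\end{proof}

\appendix

\section{Examples of constitutive laws}\label{examples}

1. Let $p_{cw}$ be strictly decreasing and $p_{cg}$ strictly increasing, both continuous and integrable on $]0,1[$. Put
\[
\Pi(s):=\int_{s_w}^1p_{cw}(\sigma)\,d\sigma+\int_0^{s_g}p_{cg}(\sigma)\,d\sigma .
\]
Since $(s_w,s_g)$ are affine coordinates on $\Delta$, this function is continuous and strictly convex. On the relative interior of a face, each of $s_w$, $s_g$ is either constant or lies in $]0,1[$. So (b) holds. Where the three phases are present, \eqref{cap} is \eqref{leverett}.

With saturations normalised so that their residual values are zero, hypothesis (c) holds for power laws $\lambda_\alpha=k_\alpha s_\alpha^{r_\alpha}$ with $k_\alpha,r_\alpha>0$. It also holds for oil mobilities of the type of Stone's first model, $\lambda_o=s_o\,\theta_w(s_w)\,\theta_g(s_g)$, with $\theta_w,\theta_g$ continuous on $[0,1]$ and positive on $[0,1[$.

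Suppose that all three mobilities are power laws with $r_\alpha>1$, and that the capillary pressures are of class $C^1$. The form $\sum_\alpha\lambda_\alpha\,dp_\alpha/\sum_\alpha\lambda_\alpha$ is closed if and only if
\[
p_{cw}'\,\lambda_w\,(\lambda_g'-\lambda_o')=p_{cg}'\,\lambda_g\,(\lambda_o'-\lambda_w').
\]
On the non-empty open set $\{\lambda_w'<\lambda_o'<\lambda_g'\}$, the left-hand side is non-positive and the right-hand side is non-negative. Both would have to vanish there, contrary to strict monotonicity. So the total differential condition fails for every such choice of data.

2. For a gas phase $g$, take $g_{gj}(p)=\ln p$ on a given compact range of positive pressures, continued so that (d) holds. For an incompressible liquid $\ell$, take $g_{\ell j}(p)=\ln k_j+v_jp$ with $k_j,v_j>0$. In that range, \eqref{chem} becomes $y^g_j\,p_g=k_j\,e^{v_jp_\ell}\,y^\ell_j$. This is the law of Henry or Raoult with the Poynting factor. No smallness of the solubilities is needed.

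3. Fick's law $B^\alpha=\mathrm{Id}$ satisfies (e). For Maxwell--Stefan diffusion, $B^\alpha(y)$ is the inverse on $\{\sum_jz_j=0\}$ of
\[
(A(y)z)_j:=\sum_{l\ne j}\xi_{jl}\,(y_lz_j-y_jz_l),\qquad\xi_{jl}=\xi_{lj}\ge\xi_*>0 ,
\]
with constant $\xi_{jl}$. The following argument is standard; see \cite{Bo11}. For positive $y$, the map $A(y)$ is self-adjoint with respect to the weights $1/y_j$, and
\[
\sum_j\frac{(A(y)z)_j\,z_j}{y_j}=\frac12\sum_{j\neq l}\xi_{jl}\,y_jy_l\Big(\frac{z_j}{y_j}-\frac{z_l}{y_l}\Big)^2\ge\xi_*\sum_j\frac{z_j^2}{y_j}.
\]
So its eigenvalues are at least $\xi_*$. By continuity, its determinant has a positive lower bound on the closed simplex, and $B^\alpha$ is continuous there. Replacing $z$ by $B^\alpha z$ in the last inequality, and using $|z|\le C|B^\alpha z|$, we obtain (e).

\section{Auxiliary statements}

\begin{lemma}\label{young}
Let $E$ be as in Proposition \ref{closure}, and let $u^r\rightharpoonup u$ in $L^2(E;\R^q)$. For almost all $z\in E$, the point $u(z)$ lies in the convex hull of the accumulation points in $\R^q$ of the sequence $u^r(z)$.
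\end{lemma}

\begin{proof}
We use the fundamental theorem on Young measures \cite{Ball}, in local charts if $E$ lies on a surface. It gives a subsequence and probability measures $\nu_z$ with barycentre $u(z)$ such that $\zeta(u^r)\rightharpoonup\int\zeta\,d\nu_z$ for all $\zeta\in C_c(\R^q)$. On the set where $\zeta(u^r(z))\to0$, dominated convergence gives $\int\zeta\,d\nu_z=0$ almost everywhere.

For each open ball with rational centre and radius, choose a continuous $\zeta\ge0$ that is positive exactly on this ball. We conclude that, for almost all $z$, the support of $\nu_z$ consists of accumulation points of $u^r(z)$. In finite dimensions, the barycentre of a probability measure lies in the convex hull of its support.
\end{proof}

\begin{lemma}\label{borel}
A continuous map from a $\sigma$-compact metric space into a metric space has a Borel right inverse on its image.
\end{lemma}

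\begin{proof}
For a compact domain this is a standard selection theorem \cite[Section 6.9]{Bog}. In general, exhaust the domain by compact sets $X_1\subset X_2\subset\cdots$. On the part of the image that is first reached by $X_i$, use a right inverse of the restriction to $X_i$.
\end{proof}

\end{document}
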